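\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim*}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Simpler Reductions for Fastest Paths and Connectivity\\ in Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a temporal graph are available either at isolated instants (the point model) or throughout intervals of time (the interval model). A fastest temporal path can be found in near-linear time in the point model. Aubian, Brunelli, Dragan, Ducoffe, Habib, Ibiapina and Viennot proved that, in the interval model, this problem is at least as hard as negative triangle detection. We give a simpler proof. In place of a layered graph, it uses the input graph itself with two extra vertices, and lets the edges disappear one at a time. The same construction yields their bound for uniform delay one, and even computes a cycle of minimum weight.

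We also simplify their other main result, the lower bound for testing temporal connectivity. A single construction, based on the rows and columns of an incidence matrix, covers both delay zero and delay one with no case analysis.
\end{abstract}

\section{Introduction}

A temporal graph describes a network whose links can be used only at certain times. In a \emph{point} temporal graph, each appearance of an edge lasts for one instant. In an \emph{interval} temporal graph it may last for a whole interval, which can make the description much more compact. Some problems become harder as a result. For example, a \emph{fastest} temporal path, one that minimizes the time from departure to arrival, can be computed in near-linear time in the point model~\cite{Wu}. In the interval model, the algorithm of~\cite{Dehne} takes $\widetilde{\cal O}(n^2M)$ time for $n$ vertices and $M$ edge appearances.

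Aubian et al.~\cite{Aubian} explain this gap by a reduction. They show that an ${\cal O}((nM)^{1-\eps})$-time algorithm for fastest paths in undirected interval temporal graphs would detect negative triangles in truly subcubic time~\cite[Theorem~3]{Aubian}. Their other main result is a reduction from diameter two to temporal connectivity. Under the Strong Exponential Time Hypothesis (SETH), it excludes the same running time for that problem, already for undirected point temporal graphs with uniform delay zero or one~\cite[Theorem~1]{Aubian}.

The status of both hypotheses has changed recently. Alman and Vassilevska Williams~\cite{Alman} give a truly subcubic algorithm for all-pairs shortest paths, and hence for negative triangle detection, with polynomially bounded integer weights. Refutations of the Exponential Time Hypothesis, which SETH implies, have also been announced (see~\cite{OpenAI} and the account in~\cite{Fischer}). A false hypothesis makes a conditional statement vacuous, but a reduction still transfers every running time from one problem to the other. We therefore include the reductions themselves in our statements, and we make no use of these refutations.

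\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Problem & Construction in \cite{Aubian} & Construction here\\
\hline
Fastest, arbitrary delays & three layers, $3n+2$ vertices & no layers, $n+2$ vertices (Th.~\ref{thm:fast})\\
Fastest, delay one & a second schedule and proof & a special case (Th.~\ref{thm:one})\\
\hline
Connectivity, delay zero & a hub, $n+4m+1$ vertices & no hub, $n+2m$ vertices (Th.~\ref{thm:conn})\\
Connectivity, delay one & a modified schedule & the same schedule (Th.~\ref{thm:conn})\\
\hline
\end{tabular}
\caption{The temporal graphs built from a static graph with $n$ vertices and $m$ edges. All of them are undirected and have ${\cal O}(n+m)$ temporal edges.}
\label{tbl}
\end{table}

\paragraph*{Our contribution}
We prove both main results of~\cite{Aubian} by simpler reductions, compared with the original ones in Table~\ref{tbl}. The proofs rely on no outside result.

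For fastest paths, the proof in~\cite{Aubian} unfolds the input graph $G$ into three layers, so that a triangle becomes a path across the layers. We observe that the interval model offers a more direct way to open a cycle into a path: one of its edges can disappear for a while. We keep $G$ as it is and remove its edges one at a time. While an edge is away, the source and the target are attached to its two ends. A fast temporal path is then just the rest of a light cycle of $G$. Setting all weights to one gives the bound for uniform delay one~\cite[Theorem~4]{Aubian}, which previously needed its own proof.

For connectivity, the proof in~\cite{Aubian} uses two rounds of one-way gadgets, a hub that connects the gadget vertices, and an enumeration of the possible shapes of a temporal path. We take as vertices the ones of a $0/1$ matrix, and allow a move along a row, then along a column, then along a row again. This temporal graph is connected exactly when any two rows have a one in a common column. All pairs of vertices are handled by the same argument.

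\subparagraph*{More related work.}
From~\cite{Aubian} we keep the use of one time slot per edge, in which the source and the target are attached to the ends of that edge. Finding a lightest cycle by deleting each edge in turn is folklore. Shifting the weights to rule out long cycles is standard~\cite{WW}, and a similar shift is used in~\cite{Aubian}. Reductions that modify one graph in successive stages are common for dynamic problems~\cite{AV,HKNS}.

The row and column pattern, with two time steps, was used by Costa, Lopes, Marino and Silva~\cite{Costa} to show that finding a large temporal component is NP-hard; see also the component-intersection matrices of~\cite{Bellitto}. We add a third phase and apply the pattern to connectivity testing. Costa et al.\ also prove a quadratic lower bound under SETH for testing whether a set of vertices is temporally connected. The encoding of satisfiability by disjoint sets is due to Williams~\cite{Williams}. Its version for a single family of sets appears in~\cite{BCH}, and its link with diameter two in~\cite{RV}.

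\paragraph*{Structure of the paper}
Section~\ref{sec:prel} fixes the terminology. Section~\ref{sec:conn} treats temporal connectivity and Section~\ref{sec:fast} treats fastest paths. These two sections can be read independently.

\section{Preliminaries}\label{sec:prel}

We work in the model of~\cite{Aubian}. A \emph{temporal graph} consists of a set of vertices and a set of \emph{temporal edges} $(u,v,\tau_1,\tau_2,\delta)$, where $\tau_1\le\tau_2$ and $\delta\ge0$ are integers. Such an edge may be entered from $u$ at any time $\tau\in[\tau_1,\tau_2]$, and it then leads to $v$ at time $\tau+\delta$. We say that $uv$ is \emph{present} during $[\tau_1,\tau_2]$ with \emph{delay} $\delta$. In a \emph{point} temporal graph, every temporal edge has $\tau_1=\tau_2$. The delay is \emph{uniform} if it is the same for all temporal edges. All our temporal graphs are \emph{undirected}: each temporal edge that we list comes with its reverse $(v,u,\tau_1,\tau_2,\delta)$, and both are counted.

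A \emph{temporal $st$-walk} follows temporal edges from $s$ to $t$, entering each of them at a time when it is present and no earlier than the arrival by the previous one. Its \emph{duration} is its arrival time at $t$ minus the time at which it enters its first edge. The duration is thus at least the sum of the delays. A \emph{temporal path} is a temporal walk that repeats no vertex. Since waiting is allowed, a temporal walk between distinct vertices can always be shortened to a temporal path. The \emph{fastest path problem} asks for a temporal $st$-path of minimum duration, or for the answer that there is none. A temporal graph is \emph{temporally connected} if every vertex has a temporal path to every other vertex.

Static graphs are simple and undirected. In a running time, $n$ is the number of vertices of the input, and $m$ or $M$ is its number of static or temporal edges. Arithmetic on weights and times has unit cost. SETH states that there is no $\eps>0$ such that, for every $k$, the satisfiability of $k$-CNF formulas on $\nu$ variables can be decided in ${\cal O}(2^{(1-\eps)\nu})$ time.

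\section{Lower bound for temporal connectivity}\label{sec:conn}

\begin{theorem}\label{thm:conn}
Let $\delta\in\{0,1\}$. Deciding whether a graph has diameter at most two reduces in ${\cal O}(n+m)$ time to testing the temporal connectivity of an undirected point temporal graph with uniform delay $\delta$. Moreover, if SETH holds, the latter problem has no ${\cal O}((nM)^{1-\eps})$-time algorithm for any $\eps>0$.
\end{theorem}

\begin{proof}
We start from any family of non-empty sets $S_1,\ldots,S_p$, of total size $L$, and build a temporal graph $H$ with uniform delay $\delta$ (see Figure~\ref{fig:conn}).
\begin{itemize}
\item The vertices are the pairs $(i,a)$ with $a\in S_i$. Those with the same $i$ form a \emph{row}, and those with the same $a$ form a \emph{column}.
\item Each row is spanned by a star whose edges are present at times $1,2$ and $5,6$.
\item Each column is spanned by a star whose edges are present at times $3,4$.
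\end{itemize}
The center of a star is any vertex of its row or column. The graph $H$ has $L$ vertices and at most $12L$ temporal edges, and it is built in linear time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.8cm,v/.style={circle,fill,inner sep=2.2pt}]
\foreach \x/\l in {1/a,2/b,3/c,4/d} \node at (\x,3.7) {$\l$};
\foreach \y/\l in {3/1,2/2,1/3} \node at (0.3,\y) {$S_{\l}$};
\node[v] (a1) at (1,3) {}; \node[v] (b1) at (2,3) {};
\node[v] (a2) at (1,2) {}; \node[v] (c2) at (3,2) {};
\node[v] (b3) at (2,1) {}; \node[v] (d3) at (4,1) {};
\draw[thick] (a1)--(b1) (a2)--(c2) (b3)--(d3);
\draw[thick,dashed] (a1)--(a2) (b1)--(b3);
\end{tikzpicture}
\caption{The graph $H$ for the sets $\{a,b\}$, $\{a,c\}$, $\{b,d\}$. Solid edges are present at times $1,2,5,6$ and dashed edges at times $3,4$. The third row can be reached from the first but not from the second.}
\label{fig:conn}
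\end{figure}

\begin{claim*}
There is a temporal walk from $(i,a)$ to another vertex $(j,b)$ if and only if $S_i\cap S_j\ne\emptyset$.
\end{claim*}

Two consecutive time steps suffice to go between any two vertices of a star, with either delay. So if $c\in S_i\cap S_j$, we can go from $(i,a)$ to $(i,c)$ using times $1,2$, then to $(j,c)$ using times $3,4$, and then to $(j,b)$ using times $5,6$. Conversely, a temporal walk from $(i,a)$ to $(j,b)$ moves within row $i$, then within one column $c$, then within row $j$, where each part may be empty. It thus visits $(i,c)$ and $(j,c)$, so that $c\in S_i\cap S_j$. This proves the claim.

Hence $H$ is temporally connected if and only if the sets pairwise intersect. A graph has diameter at most two exactly when its closed neighborhoods pairwise intersect. This gives the first statement, with $L=n+2m$.

For the second statement, split the $\nu$ variables of a $k$-CNF formula into two halves. With each assignment of one half, associate the set of clauses in which it makes no literal true, together with a marker naming that half. Two of these sets are disjoint exactly when their assignments concern different halves and jointly satisfy the formula. There are ${\cal O}(\nu^k)$ distinct clauses, so $L={\cal O}(2^{\nu/2}\nu^k)$. An ${\cal O}((nM)^{1-\eps})$-time test, where we may assume $\eps\le1/2$, thus decides satisfiability in time ${\cal O}(L^{2-2\eps})={\cal O}(2^{(1-\eps/2)\nu})$ for every fixed $k$. This contradicts SETH.
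\end{proof}

\section{Lower bounds for fastest temporal path}\label{sec:fast}

\begin{theorem}\label{thm:fast}
Detecting a negative triangle in a weighted graph reduces in ${\cal O}(n+m)$ time to the fastest path problem in an undirected temporal graph with $n+2$ vertices and $8m$ temporal edges. Consequently, if negative triangle detection has no ${\cal O}(n^{3-\eps})$-time algorithm for any $\eps>0$, then the fastest path problem has no ${\cal O}((nM)^{1-\eps'})$-time algorithm for any $\eps'>0$, even on undirected temporal graphs.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ have integer weights $w(e)\in[-W,W]$, with $W\ge1$. Set $d(e)=w(e)+4W$ and $T=12W$, and call a cycle $C$ \emph{light} if $d(C)=\sum_{e\in C}d(e)$ is less than $T$. Since $d(e)\ge T/4$ for every edge, a light cycle is a triangle. A triangle $C$ has $d(C)=T+w(C)$. So the light cycles are exactly the negative triangles.

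Write the edges as $e_i=\{u_i,v_i\}$ for $1\le i\le m$, and call the interval $[iT,(i+1)T-1]$ \emph{slot $i$}. The temporal graph $H$ has vertex set $V\cup\{s,t\}$ and, for each $i$:
\begin{itemize}
\item the edge $u_iv_i$, with delay $d(e_i)$, present before and after slot $i$, that is, during $[0,iT-1]$ and $[(i+1)T,(m+1)T]$;
\item the edge $su_i$, with delay $d(e_i)$, present at the first instant $iT$ of slot $i$;
\item the edge $v_it$, with delay $1$, present during slot $i$.
\end{itemize}
With the reverse edges, this makes $8m$ temporal edges. The edges available in slot $i$ are $su_i$, $v_it$, and those of $G-e_i$ (see Figure~\ref{fig:fast}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\draw[rounded corners,gray] (1.9,-0.8) rectangle (6.1,2);
\node[gray] at (5.7,1.65) {$G$};
\node[v] (s) at (0,0) {$s$};
\node[v] (u) at (2.6,0) {$u_i$};
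\node[v] (x) at (4,1.35) {$x$};
\node[v] (y) at (5.4,0) {$v_i$};
\node[v] (t) at (8,0) {$t$};
\draw[thick] (s)--node[above]{$d(e_i)$}(u);
\draw[thick] (u)--(x) (x)--(y);
\draw[thick] (y)--node[above]{$1$}(t);
\draw[dotted] (u)--node[below]{\small absent}(y);
\end{tikzpicture}
\caption{The graph $H$ in slot $i$, where a cycle through $e_i$ becomes a path from $s$ to $t$. Labels are delays.}
\label{fig:fast}
\end{figure}

\begin{claim*}
$G$ has a light cycle if and only if $H$ has a temporal $st$-path of duration at most $T$.
\end{claim*}

Let $C$ be a light cycle and let $e_i$ be one of its edges. Leave $s$ for $u_i$ at time $iT$ and follow $C-e_i$ without waiting. We reach $v_i$ at time $iT+d(C)$, which is still in slot $i$, so every edge on the way is present and we can continue to $t$. The duration is $d(C)+1\le T$.

Conversely, let $P$ be a temporal $st$-path of duration $D\le T$. It leaves $s$ at time $iT$ for some $i$. As its last edge has delay $1$, it enters all its edges during slot $i$. So $P$ consists of $su_i$, a path from $u_i$ to $v_i$ in $G-e_i$, and $v_it$. The middle part forms a cycle $C$ with $e_i$, and the delays along $P$ add up to $d(C)+1$. Hence $d(C)+1\le D\le T$, and $C$ is light. This proves the claim.

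An ${\cal O}((nM)^{1-\eps'})$-time algorithm applied to $H$ therefore detects a negative triangle in $G$ in ${\cal O}(n^2+n^{3-3\eps'})$ time.
\end{proof}

{\bf Remarks.} All times in $H$ are ${\cal O}(mW)$, so polynomially bounded weights give polynomially bounded times. The claim and its proof hold for arbitrary positive integers $d(e)$ and $T$. If we take $T>\sum_e d(e)$, every cycle is light, and the proof shows that the fastest duration is $1+\min_C d(C)$ whenever $G$ has a cycle. A single fastest path computation thus finds a minimum-weight cycle in a graph with positive integer weights.

\smallskip
Another choice of $d$ and $T$ gives Theorem~4 of~\cite{Aubian}. As there, the word ``combinatorial'' is used in its customary informal sense.

\begin{theorem}\label{thm:one}
If triangle detection has no combinatorial ${\cal O}(n^{3-\eps})$-time algorithm for any $\eps>0$, then the fastest path problem has no combinatorial ${\cal O}((nM)^{1-\eps'})$-time algorithm for any $\eps'>0$, even on undirected temporal graphs with uniform delay one.
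\end{theorem}

\begin{proof}
Use the same reduction with $d(e)=1$ for every edge and $T=4$. All delays of $H$ are then one, and the light cycles are the triangles of $G$.
\end{proof}

\section{Conclusion}

Each of the two main results of~\cite{Aubian} comes from a short correspondence. Fastest paths find light cycles when edges disappear one at a time, and temporal connectivity expresses that a family of sets is pairwise intersecting. We have not revisited the complementary results of that paper, which concern paths with fewest edges and fastest paths with delay zero.

Since negative triangles can now be found in truly subcubic time, the exponent of the fastest path problem deserves another look. Can the techniques of~\cite{Alman} give an ${\cal O}(n^{3-\eps})$-time algorithm for interval temporal graphs with ${\cal O}(n^2)$ temporal edges, or is this problem strictly harder than finding a minimum-weight cycle?

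\begin{thebibliography}{99}

\bibitem{AV} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. In \emph{FOCS}, 2014. arXiv:1402.0054.

\bibitem{Alman} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{Aubian} G.~Aubian, F.~Brunelli, F.~F.~Dragan, G.~Ducoffe, M.~Habib, A.~Ibiapina and L.~Viennot. Complexity gaps between point and interval temporal graphs for some reachability problems. In \emph{SAND}, LIPIcs 373, article~5, 2026. Theorem numbers refer to arXiv:2501.11380.

\bibitem{Bellitto} T.~Bellitto, J.~Bouton Popper and B.~Escoffier. Temporal connectivity augmentation. arXiv:2502.14540, 2025.

\bibitem{BCH} M.~Borassi, P.~Crescenzi and M.~Habib. Into the square: on the complexity of some quadratic-time solvable problems. \emph{Electronic Notes in Theoretical Computer Science}, 322, 2016.

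\bibitem{Costa} I.~L.~Costa, R.~Lopes, A.~Marino and A.~Silva. On computing large temporal (unilateral) connected components. arXiv:2302.12068, 2023.

\bibitem{Dehne} F.~Dehne, M.~T.~Omran and J.-R.~Sack. Shortest paths in time-dependent FIFO networks. \emph{Algorithmica}, 62, 2012.

\bibitem{Fischer} N.~Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{HKNS} M.~Henzinger, S.~Krinninger, D.~Nanongkai and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, 2015. arXiv:1511.06773.

\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026. \url{https://github.com/openai/math}.

\bibitem{RV} L.~Roditty and V.~Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. In \emph{STOC}, 2013.

\bibitem{WW} V.~Vassilevska Williams and R.~R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{Journal of the ACM}, 65(5), 2018.

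\bibitem{Williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoretical Computer Science}, 348, 2005.

\bibitem{Wu} H.~Wu, J.~Cheng, Y.~Ke, S.~Huang, Y.~Huang and H.~Wu. Efficient algorithms for temporal path computation. \emph{IEEE Transactions on Knowledge and Data Engineering}, 28(11), 2016.

\end{thebibliography}

\end{document}
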